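\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Optimal Pila--Wilkie bounds for sub-Pfaffian sets]{The optimal dependence on the degree in the Pila--Wilkie theorem for sub-Pfaffian sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of the degree in the effective Pila--Wilkie theorem of Binyamini, Jones, Schmidt and Thomas. The transcendental part of a sub-Pfaffian set of format $k$ and degree $d$ contains at most $cd^kH^\e$ rational points of height at most $H$, with $c$ effective in $k$ and $\e$. The factor $d^k$ can be replaced by the dimension of the space of Pfaffian functions of degree at most $d$, and in this form it is optimal for every Pfaffian chain. We also prove a polylogarithmic bound whose constant and exponents are explicit in the format. For subsets of the plane this bound, too, is optimal in the degree.
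\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\R^m$, and let $X^{tr}$ be what remains of $X$ after all its connected infinite semialgebraic subsets are removed. Write $X^{tr}(g,H)$ for the set of $x\in X^{tr}$ with $[\Q(x):\Q]\le g$ whose coordinates have multiplicative Weil height at most $H$. Pila and Wilkie \cite{PW} proved that $\#X^{tr}(1,H)\ll_{X,\e}H^\e$ when $X$ is definable in an o-minimal structure. This paper concerns the dependence of the constant on $X$ in the Pfaffian case.

We first fix the definitions. Let $U\subseteq\R^n$ be a product of open intervals, not necessarily bounded. Analytic functions $f=(f_1,\dots,f_l)$ on $U$ form a \emph{Pfaffian chain} if
\[
\frac{\partial f_i}{\partial x_j}=P_{i,j}(x,f_1,\dots,f_i)
\]
for some real polynomials $P_{i,j}$. Put $k=n+l$ and
\[
\cR_D=\{P(x,f(x)):\deg P\le D\},\qquad N_f(D)=\dim_\R\cR_D\le\binom{D+k}{k}.
\]
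Let $Y\subseteq U$ be given by a boolean combination of sign conditions on functions $F_i\in\cR_{d_i}$, and let $\pi:\R^n\to\R^m$ be the projection to the first $m\ge1$ coordinates. Then $X=\pi(Y)$ is \emph{sub-Pfaffian} with chain $f$ and \emph{format} $k$. It has \emph{degree at most} $d$, where $d\ge1$, if $\sum d_i\le d$ and every $P_{i,j}$ has degree at most $d$. As in \cite{GV}, the $F_i$ share one chain; unrelated chains are treated in Subsection \ref{sec:unrelated}.

Binyamini, Jones, Schmidt and Thomas \cite[Theorem 1.1]{BJST} proved that
\begin{equation}\label{eq:BJST}
\#X^{tr}(1,H)\le cd^\gamma H^\e,
\end{equation}
with unspecified $c$ and $\gamma$ that are effective in $k$ and $\e$. (Their degree is at least ours.) We show that one can take $\gamma=k$.

\begin{thm}\label{thm:main}
Suppose that $X\subseteq\R^m$ is sub-Pfaffian with chain $f$, format $k$ and degree at most $d$. For every $g\ge1$ there is a constant $c$, effectively computable from $k$ and $g$, such that
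\[
\#X^{tr}(g,H)\le N_f(d)\exp\big(c(\log H)^{1-1/(2m^2)}\big)
\]
for all $H\ge3$. In particular, for every $\e>0$,
\[
\#X^{tr}(g,H)\le c'd^kH^\e,
\]
with $c'$ effectively computable from $k$, $g$ and $\e$.
\end{thm}

Thus, up to a factor $H^{o(1)}$, there are no more points than there are free coefficients in one defining equation. The factor $N_f(d)$ is needed for every chain.

\begin{propn}\label{prop:lower}
Let $f$ be a Pfaffian chain with $\deg P_{i,j}\le d$, and let $1\le m\le n$. There is a finite sub-Pfaffian set $X\subseteq\R^m$, with chain $f$ and degree at most $7nd$, that contains at least $N_f(d)\ge(7n)^{-k}N_f(7nd)$ rational points of height at most $cN_f(d)$. Here $c$ depends only on $k$ and $U$.
\end{propn}

We can also determine the best exponent in \eqref{eq:BJST} for each individual $\e$.

\begin{cor}\label{cor:exact}
For $0<\e\le2k$, the infimum of the exponents $\gamma$ for which \eqref{eq:BJST} holds, with $c$ independent of $X$, $d$ and $H$, is $k-\e/2$.
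\end{cor}

The strongest general bound known previously is that of Binyamini, Novikov and Zak \cite{BNZ}. They bound $\#X^{tr}(g,H)$ by a polynomial in $d$, $g$ and $\log H$ depending on $k$. Their theorem is stated for restricted sets and passes to all sub-Pfaffian sets by the exhaustion argument of \cite{JT}. Bounds of this shape have since been obtained in other structures by complex-analytic methods \cite{Carmon,BCN}. The proofs in \cite{BJST,BNZ} make repeated use of the cell decomposition of \cite{BV} and do not give the exponents. To our knowledge, explicit exponents were known only in special cases, such as Pila's theorem on Pfaff curves \cite{Pila}. Our second result provides them in general, with a bound that is singly exponential in the format.

\begin{thm}\label{thm:polylog}
There is an effective absolute constant $C$ such that, for $X$ as in Theorem \ref{thm:main}, all $g\ge1$ and all $H\ge3$,
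\[
\#X^{tr}(g,H)\le N_f(d)^{\max\{1,m-1\}}\,(2kg\log H)^{Ck^4}.
\]
\end{thm}

It is natural to expect that the exponent of $N_f(d)$ here can always be taken to be $1$, which would unify the two theorems. We prove this only for $m\le2$, with any number of projected variables. For $m\ge3$ it remains open. The obstacle in our approach is the dependence on the number of parameters in Theorem \ref{thm:bezout}.

The proofs use neither cell decomposition nor parameterization. The usual descent through auxiliary hypersurfaces loses a B\'ezout number at each step. To avoid this, we first cut $U$ into about $N_f(d)$ regions of equal weight. We then prove a B\'ezout bound in which the parameters of the equations may be chosen independently in each region. It follows that in some region all the systems that could occur in the descent have few solutions.

Several ingredients come from earlier work. The partition is a form of polynomial partitioning \cite{ST,GK}; Pfaffian versions appear in \cite{LNV}. The B\'ezout bound rests on Khovanskii's Rolle argument \cite{Kh}, together with Hilbert function arguments of the kind used in \cite{CP,Walsh}. Taylor expansion on intervals where derivatives are controlled goes back to \cite{Yomdin,BP} and is central to \cite{Pila,BNZ}. The auxiliary polynomials are constructed as in \cite{Wilkie,Hab}. Proposition \ref{prop:lower} is an arithmetic counterpart of the interpolation examples in \cite{Bick}, which show that the exponent $k$ in Khovanskii's bound is sharp.

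Section \ref{sec:prelims} contains the algebraic preliminaries and Section \ref{sec:bezout} the B\'ezout bound. In Section \ref{sec:approx} we prove the approximation result that takes the place of parameterization. Theorems \ref{thm:main} and \ref{thm:polylog} are proved in Section \ref{sec:counting}. Section \ref{sec:last} treats optimality and unrelated chains.

\section{Setting and preliminaries}\label{sec:prelims}

\subsection{Conventions}
We fix a chain $f$ with $\deg P_{i,j}\le d$. The ring $\cR=\bigcup_D\cR_D$ is a domain, its nonzero elements have zero sets of measure zero, and $\partial\cR_D/\partial x_j\subseteq\cR_{D+d}$. A zero of a square system is \emph{nondegenerate} if the Jacobian does not vanish there. Distances are taken in the maximum norm. Constants implied by $O(\cdot)$ are absolute and effective.

For $Z\subseteq\C^k$, let $I_E(Z)$ be the space of polynomials of degree at most $E$ vanishing on $Z$, and let $N_Z(E)$ be its codimension among all polynomials of degree at most $E$. If $\Gamma\subseteq\R^k$ is the graph of $f$, then $N_\Gamma=N_f$.

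\subsection{Hilbert functions and interpolation}
The first two lemmas are classical.

\begin{lemma}\label{lem:growth}
For positive integers $t$ and $E$ we have $N_Z(tE)\le t^kN_Z(E)$.
\end{lemma}

\begin{proof}
For a graded monomial order, $N_Z(E)$ counts the standard monomials of degree at most $E$. Divisors of standard monomials are standard, and the map $z^\alpha\mapsto z^{\lfloor\alpha/t\rfloor}$ is at most $t^k$-to-one.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $a\in\C^s$ be an isolated zero of a polynomial system $P=(P_1,\dots,P_s)$. There is a polynomial equal to $1$ at $a$ and to $0$ at the other isolated zeros, whose degree in any group of variables is at most the sum of the degrees of the $P_i$ in that group.
\end{lemma}

\begin{proof}
By telescoping, write $P_i(z)-P_i(z')=\sum_jB_{ij}(z,z')(z_j-z'_j)$, and put $B=\det(B_{ij})$. Then $B(z,z)$ is the Jacobian of $P$, and $B(z,z')=0$ if $P(z)=P(z')$ and $z\ne z'$. For a small regular value $\beta$ of $P$, sum $B(z,z')/B(z',z')$ over the solutions $z'$ of $P=\beta$ near $a$. The resulting polynomial in $z$ satisfies the degree bounds. It equals $1$ at those solutions and $0$ at all other solutions of $P=\beta$. As $\beta\to0$, its coefficients converge to Grothendieck residues at $a$ \cite[Chapter 5, \S1]{GH}. Every isolated zero of $P$ is a limit of solutions of $P=\beta$, so the limit polynomial is as required.
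\end{proof}

We use Chardin's inequality \cite{Chardin}: an irreducible variety $\Sigma$ of dimension $s$ satisfies $N_\Sigma(E)\le\deg(\Sigma)\binom{E+s}{s}$.

\begin{lemma}\label{lem:reduced}
Let $\Sigma\subseteq\C^k$ be irreducible, of dimension $s\ge1$ and codimension $c$. If $\Sigma$ is a component of the zero set of $I_E(\Sigma)$, then $I_{5k^2E}(\Sigma)$ contains $c$ polynomials whose differentials are generically independent on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose not, and put $E'=5k^2E$ and $\delta=\deg\Sigma$. Take generic linear coordinates $(x,y)\in\C^s\times\C^c$. Over a suitable small ball in $\C^s$, the variety $\Sigma$ consists of disjoint holomorphic graphs $y=a_i(x)$, $1\le i\le\delta$, which meet no other component of the zero set of $I_E(\Sigma)$. After shrinking the ball, there are nowhere zero holomorphic vectors $v_i(x)\in\C^c$ such that the $\C[x]$-linear map
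\[
\mathrm{ev}:R\longmapsto\big(R(x,a_i(x)),\ v_i(x)\cdot\nabla_yR(x,a_i(x))\big)_{i\le\delta}
\]
kills $I_{E'}(\Sigma)$.

Fix $x_0$ in the ball. In the fibre over $x_0$, the points $a_i(x_0)$ are isolated zeros of $c$ generic elements of $I_E(\Sigma)$. Lemma \ref{lem:interp} gives polynomials $L_i(y)$ of degree at most $cE$ that equal $1$ at $a_i(x_0)$ and $0$ at the other points. Choose affine functions $\ell_i(y)$ vanishing at $a_i(x_0)$, with nonzero derivative along $v_i(x_0)$. The $2\delta$ polynomials $L_i^2$ and $L_i^2\ell_i$ have degree at most $2kE$. Their images under $\mathrm{ev}$ are independent at $x_0$, and hence over $\C[x]$. Therefore
\[
2\delta\binom{E'-2kE+s}{s}\le N_\Sigma(E')\le\delta\binom{E'+s}{s}.
\]
The ratio of the two binomial coefficients is at least $1-2k^2E/E'=3/5$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:envelope}
For every $D\ge1$ there are an integer $E$ with $D\le E\le(6k^3)^kD$ and an irreducible variety $\Sigma\supseteq\Gamma$ such that $I_{6k^3E}(\Sigma)=I_{6k^3E}(\Gamma)$. Moreover, if $c$ is the codimension of $\Sigma$, there are real $R_1,\dots,R_c\in I_{5k^2E}(\Sigma)$ whose differentials are generically independent on $\Sigma$.
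\end{lemma}

\begin{proof}
The Zariski closure of $\Gamma$ is irreducible. Let $s(E)$ be the largest dimension of a component of the zero set of $I_E(\Gamma)$ that contains $\Gamma$. This function is nonincreasing, so $s(E)=s(6k^3E)$ for some $E$ in the stated range. Let $\Sigma$ be a component realizing $s(6k^3E)$. Then $I_{6k^3E}(\Sigma)=I_{6k^3E}(\Gamma)$, and $\Sigma$ is also a component of the zero set of $I_E(\Gamma)$. Now apply Lemma \ref{lem:reduced}, noting that $I_{5k^2E}(\Gamma)$ is spanned by real polynomials.
\end{proof}

\section{A B\'ezout bound with locally constant parameters}\label{sec:bezout}

In this section and the next we fix $D\ge d$ and a nonzero $G\in\cR_D$. A \emph{region} is a union of connected components of $\{x\in U:G(x)\ne0\}$.

Write $z=(x,u)$ for the coordinates on $\R^k$, and let $\lambda=(\lambda_1,\dots,\lambda_p)$ be further variables, called \emph{parameters}. A polynomial in $(z,\lambda)$ has \emph{weight at most} $w$, a positive integer, if its degree in $z$ is at most $wD$ and its degree in $\lambda$ is at most $w$. We use the same term for the element of $\cR[\lambda]$ obtained by putting $u=f(x)$. Weights add under multiplication, and $\partial/\partial x_j$ raises the weight in $\cR[\lambda]$ by at most $1$.

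\begin{thm}\label{thm:bezout}
Let $P_1,\dots,P_n\in\cR[\lambda]$ have weight at most $w$. Let $\sigma_1,\dots,\sigma_J$ be disjoint regions, and let $\lambda^{(1)},\dots,\lambda^{(J)}\in\R^p$. Then
\[
\sum_{j=1}^J\#\{\text{nondegenerate zeros of }P(\cdot,\lambda^{(j)})\text{ in }\sigma_j\}\le K(p,w)N_f(D),
\]
where $K(p,w)=\big(2^p(2k)^kw\big)^{C_0(k+p)}$ and $C_0$ is an effective absolute constant.
\end{thm}

The bound does not depend on $J$. The reason is that a locally constant function solves the Pfaffian equation $d\lambda=0$, however many values it takes.

\begin{proof}
It is enough to bound the size $Z$ of any finite set of these zeros. Define a locally constant map $\ell:\{G\ne0\}\to\R^p$ by $\ell=\lambda^{(j)}$ on $\sigma_j$ and $\ell=0$ elsewhere. Put
\begin{align*}
\phi_i&=u_i-f_i(x),&\omega_i&=du_i-\textstyle\sum_jP_{i,j}(x,u)\,dx_j&&(1\le i\le l),\\
\phi_{l+i}&=\lambda_i-\ell_i(x),&\omega_{l+i}&=d\lambda_i&&(1\le i\le p).
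\end{align*}

\emph{Step 1: a tower of manifolds.} Take $E$, $\Sigma$ and $R=(R_1,\dots,R_c)$ from Lemma \ref{lem:envelope}. Call $i$ \emph{active} if $\omega_i$ is generically independent of $dR,\omega_1,\dots,\omega_{i-1}$ on $\Sigma\times\C^p$. All $i>l$ are active. Consider the matrix whose rows are the $dR_j$ and the active $\omega_i$ with $i\le l$. Let $\Delta_0(z)$ be a maximal minor that is not identically zero on $\Sigma$, with $\Delta_0=1$ if there are no rows. It has degree at most $6k^3E$, so it is not identically zero on $\Gamma$. By subtracting a generic small constant vector from $P$, we may assume that $\Delta_0(x,f(x))\ne0$ at our $Z$ zeros.

Lift these zeros to the points $(x,f(x),\ell(x))$. Enclose them in a bounded open box $\mathcal B\subseteq\R^{k+p}$ whose projection to $\R^n$ has closure in $U$. Let $\Delta$ be the product of $\Delta_0$, a polynomial representing $G$, and the linear equations of the faces of $\mathcal B$. Put
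\[
\cM_0=\{(z,\lambda)\in\mathcal B:z\in\Sigma,\ \Delta\ne0\},\qquad\cM_i=\cM_{i-1}\cap\{\phi_i=0\}.
\]
On $\cM_l$ we have $G(x)\ne0$, so each $\phi_i$ is smooth on $\cM_{i-1}$. At points of $\cM_i$ we have $d\phi_i=\omega_i$. The sets $\cM_i\cap\{|\Delta|\ge\delta\}$ are compact for $\delta>0$.

We claim that $\cM_i$ is a manifold, and that $dR$ and the active $\omega_j$ with $j\le i$ form a basis of its conormal space. For $i=0$, the zero set of $R$ is smooth of codimension $c$ near each point of $\cM_0$, and so coincides with $\Sigma$ there. For active $i$, the claim follows from the implicit function theorem. If $i$ is not active, then $\omega_i$ vanishes on $\cM_{i-1}$. Along any smooth path in $\cM_{i-1}$, the functions $u_i$ and $f_i(x)$ then satisfy the same ordinary differential equation. By uniqueness, $\cM_i$ is a union of components of $\cM_{i-1}$.

\emph{Step 2: descending the tower.} Our system has at least $Z$ nondegenerate zeros on $\cM_{l+p}$. Suppose that a square polynomial system $P$ has at least $Z$ nondegenerate zeros on $\cM_i$. We construct such a system on $\cM_{i-1}$. If $i$ is not active, we keep $P$.

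Let $i$ be active. After subtracting small constants, $0$ is a regular value of $P$ on $\cM_{i-1}$, so $\mathcal C=\cM_{i-1}\cap\{P=0\}$ is a smooth curve. Let $\zeta$ be the cross product of $dR$, $dP$ and the active $\omega_j$ with $j<i$. This is a polynomial vector field, tangent to $\mathcal C$ and nowhere zero on it. Put $T=\omega_i(\zeta)$. On $\mathcal C\cap\cM_i$ we have $T=\zeta\phi_i$, and this is nonzero at the $Z$ zeros. Choose a regular value $\beta>0$ of $(\Delta T)^2$ on $\mathcal C$ that is smaller than its values at these zeros.

Follow $\zeta$ forward from one of the zeros. While $(\Delta T)^2\ge\beta$, the sign of $T$ is constant. So $\phi_i$ cannot vanish again during this time, since it cannot have nonzero derivatives of the same sign at consecutive zeros. As $T$ is bounded on $\mathcal B$, the set $\mathcal C\cap\{(\Delta T)^2\ge\beta\}$ is compact. A trajectory that stayed in it forever would be periodic, and $\phi_i$ would vanish again. The trajectory therefore reaches $(\Delta T)^2=\beta$. Distinct zeros first do so at distinct points, since otherwise one would lie on the arc issuing from the other. Hence $(P,(\Delta T)^2-\beta)$ has at least $Z$ nondegenerate zeros on $\cM_{i-1}$.

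\emph{Step 3: counting.} Let $w^*$ be the sum of the weights of the $R_j$, the forms $\omega_i$, the polynomial $\Delta$ and the current equations. Initially $w^*\le nw+3p+(2k)^{O(k)}$, and each step at most triples it. So at the end $w^*\le(2^p(2k)^kw)^{O(1)}$. Adjoining $R$ to the last system gives a square system with at least $Z$ nondegenerate zeros on $\Sigma\times\C^p$. The polynomials that Lemma \ref{lem:interp} attaches to these zeros are linearly independent on $\Sigma\times\C^p$. By Lemma \ref{lem:growth},
\[
Z\le N_\Sigma(w^*D)(w^*+1)^p\le(w^*+1)^{k+p}N_\Sigma(D).
\]
Finally, $N_\Sigma(D)=N_f(D)$.
\end{proof}

The loss is only polynomial in the number of those parameters that occur linearly in a single equation. We use Wronskians, as in \cite{VP}, through the following theorem of P\'olya \cite{Polya}. If the Wronskians of $(h_1),(h_1,h_2),\dots,(h_1,\dots,h_i)$ have no zeros on an interval, then a nontrivial linear combination of $h_1,\dots,h_i$ has fewer than $i$ zeros there.

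\begin{cor}\label{cor:linear}
Let $P=(P_1,\dots,P_{n-1})$ have weight at most $w$, and let $\cV\subseteq\cR_{wD}$ be a subspace of dimension $q$ containing $1$. Let $\sigma_1,\dots,\sigma_J$ be disjoint regions with compact closure in $U$, and choose $\lambda^{(j)}\in\R^p$ and $Q_j\in\cV$ for each $j$. The total number of nondegenerate zeros of $(P(\cdot,\lambda^{(j)}),Q_j)$ in $\sigma_j$, summed over $j$, is at most $q^2K(p,10nq^3w)N_f(D)$.
\end{cor}

\begin{proof}
Let $\zeta$ be the vector field $h\mapsto\det\partial(P,h)/\partial x$. Take a finite set of the zeros. Each lies on a nonconstant trajectory of $\zeta$ in its region. For a generic basis $h_1,\dots,h_q$ of $\cV$, each of these trajectories has an index $i$ such that $h_1,\dots,h_i$ restrict to a basis of the restriction of $\cV$. Put
\[
W_i=\det(\zeta^{a-1}h_b)_{a,b\le i},\qquad\Delta_i=(GW_1\cdots W_i)^2\sum_{b=1}^n(\zeta x_b)^2.
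\]
Then $\Delta_i$ has weight at most $10nq^3w$. By analyticity, it has only isolated zeros along a trajectory of index $i$. Subtracting small constants from the $Q_j$, we may assume that $\Delta_i>0$ at each of our zeros of index $i$. Choose $\beta>0$ smaller than all these values, and a regular value of each $\Delta_i$ on each curve $\{P(\cdot,\lambda^{(j)})=0,\ \zeta\ne0\}$.

Follow $\zeta$ from a zero of index $i$ in $\sigma_j$. By P\'olya's theorem, $Q_j$ vanishes fewer than $q$ times while $\Delta_i\ge\beta$. Since $\sigma_j\cap\{\Delta_i\ge\beta\}$ is compact, a trajectory staying in it would be periodic and would give infinitely many zeros. So the trajectory reaches a nondegenerate zero of $(P,\Delta_i-\beta)$ in $\sigma_j$, and each such point is reached from fewer than $q$ of our zeros. Apply Theorem \ref{thm:bezout} for each $i\le q$.
\end{proof}

\section{Linear approximation}\label{sec:approx}

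We show that the image of a $t$-dimensional Pfaffian manifold lies close to a few linear subspaces of dimension $r^t$. Their number is controlled by the zeros of a list of systems that can be written down in advance, independently of the region. Fix an integer $r\ge1$ and a power of two $M\ge2$.

\begin{defn}
A \emph{datum} of dimension $t$, width $q$ and weight at most $w$ is a triple $S=(P,\Delta,\Phi)$. Here $P=(P_1,\dots,P_{n-t})$, the element $\Delta$ is a nonzero multiple of $G$ in $\cR[\lambda]$, and $\Phi=(\phi_1,\dots,\phi_q)$ is a tuple of fractions. We require all the $P_i$, $\Delta$ and $\Delta\phi_i$ to lie in $\cR[\lambda]$ and to have weight at most $w$.

Suppose that $t\ge1$. Choose $I\subseteq\{1,\dots,n\}$ of size $n-t+1$ and an index $j\le q$ with $\zeta\phi_j\ne0$, where $\zeta h=\det\partial(P,h)/\partial x_I$. With two new parameters $\rho$ and $\beta$, put
\[
\xi=\frac{\zeta}{\zeta\phi_j},\qquad T=\Delta^3\zeta\phi_j,\qquad\phi_{i,\nu}=\frac{\rho^\nu\xi^\nu\phi_i}{\nu!}\quad(0\le\nu\le r).
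\]
Let $\psi$ be $T$ or one of the $\xi^\nu\phi_i$ with $0\le\nu\le r$. Then
\[
P'=\big(P,\ T^{2r+1}(\psi-\beta)\big),\qquad\Delta'=T^{2r+1},\qquad\Phi'=(\phi_{i,\nu})_{i\le q,\ \nu<r}
\]
define a \emph{successor} of $S$. A \emph{terminal system} of $S$ is the system of $n$ equations reached after taking $t$ successors in turn.
\end{defn}

\begin{lemma}\label{lem:weights}
A datum as above has at most $2^{n+2}q^2r$ successors. Each is a datum of dimension $t-1$, width $rq$ and weight at most $25nrw$.
\end{lemma}

\begin{proof}
The derivation $\zeta$ raises weights by at most $2nw$. With $a_i=\Delta\phi_i$ we have $T=\Delta(\Delta\zeta a_j-a_j\zeta\Delta)$. So $T$ is a multiple of $G$, and $T$ and the $T\phi_i$ have weight at most $w_1=(2n+3)w$. The formula
\[
\xi(a/T^h)=\Delta^3(T\zeta a-ha\zeta T)/T^{h+2}
\]
shows by induction that $T^{2\nu+1}\xi^\nu\phi_i$ has weight at most $(2\nu+1)w_1$. The successor therefore has weight at most $(2r+2)w_1+r\le25nrw$. The other assertions are clear.
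\end{proof}

\begin{propn}\label{prop:approx}
Let $S$ be a datum of dimension $t$ and width $q$ such that $\Phi$ includes nonzero constant multiples of $x_1,\dots,x_n$. Give its parameters real values. Let $\sigma$ be a region with compact closure in $U$. Suppose that every terminal system of $S$ has at most $\kappa$ nondegenerate zeros in $\sigma$, for all values of the new parameters.

Let $B\subseteq\sigma$ be a finite set on which $P=0$, $dP$ has full rank, $\Delta\ne0$ and $|\Phi|<1$. Then $\Phi(B)$ lies within $(2^t-1)M^{-r}$ of a union of at most
\[
\big(2^{n+5}(r^tq)^2r^3M^2\big)^t\kappa
\]
linear subspaces of dimension at most $r^t$.
\end{propn}

\begin{proof}
We use induction on $t$. If $t=0$, then $\#B\le\kappa$ and each point of $\Phi(B)$ lies on a line. Let $t\ge1$.

\emph{Step 1: a direction and a scale.} For $b\in B$, choose $I$ with $\zeta(b)\ne0$, and then $j$ maximizing $|\zeta\phi_j(b)|$. The maximum is nonzero because $\Phi$ includes the coordinates. After splitting $B$ into at most $2^nq$ classes, we may assume that $I$ and $j$ do not depend on $b$. Then $B$ lies in the manifold $Z=\{x\in\sigma:P=0,\ T\ne0\}$, and $\xi$ is tangent to $Z$. We have $\xi\phi_j=1$, and $|\xi\phi_i|\le1$ on $B$.

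For each $b$, let $\rho$ be the least integer power of $2^{1/r}$ in $[M^{-r},1]$ such that $|\phi_{i,\nu}(b)|\ge1/2$ for some $i$ and some $1\le\nu\le r$. Such a power exists, since $\rho=1$ qualifies. After splitting into at most $r^2M$ further classes, we may assume that $\rho$ does not depend on $b$. By minimality,
\begin{equation}\label{eq:small}
\rho>M^{-r}\ \Longrightarrow\ |\phi_{i,\nu}(b)|<1\quad\text{for all $i$ and all }0\le\nu\le r.
\end{equation}

\emph{Step 2: flowing to a hypersurface.} Choose a set $\mathcal L\subseteq(-1,1)$ of at most $10M$ levels, with consecutive levels less than $1/(4M)$ apart. We require the open interval between the extreme levels to contain $[-1/2,1/2]$ and all those values $\phi_{i,\nu}(b)$ that lie in $(-1,1)$. Choose also $\beta_1\in(1,2)$ and $0<\beta_2<\min_B|T|$. Our \emph{stopping conditions} are
\[
\phi_{i,\nu}\in\mathcal L\quad(0\le\nu\le r),\qquad\xi\phi_i=\pm\beta_1,\qquad T=\pm\beta_2.
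\]
They amount to at most $24qrM$ equations $\psi=\beta$ of the kind used to form successors. By Sard's theorem, we may assume that each $\beta$ is a regular value of the corresponding $\psi$ on $Z$.

Follow $\xi$ from $b$ to the first point $b'$, possibly $b$ itself, at which a stopping condition holds. We claim that this takes time at most $\rho/M$. Until it stops, the trajectory stays in the compact set $Z\cap\{|T|\ge\beta_2\}$, so it remains defined. Choose $i$ and $\nu\ge1$ with $|\phi_{i,\nu}(b)|\ge1/2$ and $\nu$ minimal. Then $|\phi_{i,\nu-1}(b)|<1$. Until the trajectory stops, $\phi_{i,\nu}$ crosses no level, so it keeps its sign and $|\phi_{i,\nu}|\ge1/4$. Since $\xi\phi_{i,\nu-1}=\nu\phi_{i,\nu}/\rho$, the function $\phi_{i,\nu-1}$ would change by at least $1/(4M)$ in time $\rho/M$. It would thus meet a level, which proves the claim.

\emph{Step 3: Taylor expansion.} Write the time taken as $-\vartheta\rho$, so that $|\vartheta|\le1/M$. If $\rho>M^{-r}$, then \eqref{eq:small} and the choice of extreme levels give $|\phi_{i,\nu}|<1$ on the whole arc. Taylor's formula at $b'$ gives
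\begin{equation}\label{eq:taylor}
\Big|\phi_i(b)-\sum_{\nu<r}\phi_{i,\nu}(b')\vartheta^\nu\Big|\le M^{-r}.
\end{equation}
If $\rho=M^{-r}$, we still have $|\phi_i|<1$ and $|\xi\phi_i|<2$ on the arc, so $|\phi_i(b)-\phi_i(b')|\le M^{-r}$. In this case we give the parameter $\rho$ the value $0$ in $\Phi'$, and \eqref{eq:taylor} holds again. In both cases $|\Phi'(b')|<1$.

Split $B$ once more, according to an equation $\psi=\beta$ satisfied by $b'$. There are now at most $2^{n+5}q^2r^3M^2$ classes in all. For each class, the points $b'$ satisfy the hypotheses of the proposition for the corresponding successor, which has the same value of $r^tq$. Suppose that $\Phi'(b')$ is within $\eta$ of a subspace of $(\R^q)^r$ of dimension at most $r^{t-1}$. By \eqref{eq:taylor}, $\Phi(b)$ is within $2\eta+M^{-r}$ of the sum of the $r$ projections of this subspace to $\R^q$. That sum has dimension at most $r^t$, and the induction is complete.
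\end{proof}

\section{Effective Pila--Wilkie}\label{sec:counting}

Let $X=\pi(Y)$, $g$ and $H$ be as in the introduction. Put $A=X^{tr}(g,H)$, which we may assume to be nonempty, and $L=2kg\log H$. Counting minimal polynomials gives $\log\#A=O(mg^2\log H)$. For a positive integer $\tau$ to be chosen later, put
\[
e=5g\tau^{m-1},\qquad r=\tau e,\qquad\Theta=\lceil8H\rceil^{me},
\]
and let $M$ be the least power of two with $M^r\ge\Theta^{7g}$. Write $x=(x',y)\in\R^m\times\R^{n-m}$. Let $\mu(x')$ be the vector of the $(e+1)^m$ monomials whose partial degrees are at most $e$, and let $\cV$ be their real span.

\subsection{Auxiliary polynomials}

\begin{lemma}\label{lem:siegel}
Let $I\subseteq\{1,\dots,m\}$ have size $s\ge1$, and let $A'\subseteq A$. Suppose that $\mu(A')$ lies within $\Theta^{-4g}$ of a linear subspace of dimension at most $r^{s-1}$. Then $A'$ lies in the zero set of a nonzero polynomial in $\cV$ that depends only on $x_I$ and has integer coefficients bounded by $\Theta$.
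\end{lemma}

\begin{proof}
Keep only the $q=(e+1)^s$ monomials in $x_I$. Note that $q\ge5gr^{s-1}$ and $4qH^{me}\le\Theta$. For $a\in A'$, let $\mu_a\in\R^q$ be the approximating vector in the projected subspace. The coordinates of $a$ are bounded by $H^g$, so $|\mu_a|\le2H^{gme}$. Choose from the $\mu_a$ a basis $b_1,\dots,b_h$ of their span with maximal volume. Then $h\le r^{s-1}$, and each $\mu_a$ is a combination of the $b_i$ with coefficients in $[-1,1]$.

For $c\in\{0,\dots,\Theta\}^q$ we have $|c\cdot b_i|\le\Theta^{g+1}/2$. Divide this range into $\Theta^{3g+2}$ equal intervals. Since $\Theta^{(3g+2)h}<(\Theta+1)^q$, the box principle gives a nonzero integer vector $c$ with $|c|\le\Theta$ and $|c\cdot b_i|\le\Theta^{-2g-1}$ for all $i$. The polynomial $Q$ with coefficient vector $c$ satisfies
\[
|Q(a)|\le h\Theta^{-2g-1}+q\Theta^{1-4g}<\Theta^{-2g}\qquad(a\in A').
\]
But $Q(a)$ has degree at most $g$ and height at most $q\Theta H^{me}\le\Theta^2$. Liouville's inequality gives $Q(a)=0$.
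\end{proof}

Let $\mathcal Q$ be the finite set of all partial derivatives, of all orders including zero, of the polynomials in $\cV$ with integer coefficients bounded by $\Theta$. We define \emph{patches} recursively. The space $\R^m$ is a patch with index set $\{1,\dots,m\}$ and no equations. Suppose that $V$ is a patch with index set $I$, that $j\in I$, and that $Q\in\mathcal Q$ depends only on $x_I$. Then
\[
V\cap\{Q=0,\ \partial Q/\partial x_j\ne0\}
\]
is a patch with index set $I\setminus\{j\}$, called a \emph{child} of $V$. Its equations are $Q$ and those of $V$.

There are finitely many patches, and their equations are triangular. So a nonempty patch with $\#I=s$ is a semialgebraic manifold of dimension $s$, on which its $m-s$ equations have independent differentials. If $s=0$, it has at most $e^m$ points.

\subsection{The inductive step}

Let $a\in A$ lie on a patch $V$ of positive dimension. No connected semialgebraic neighbourhood of $a$ in $V$ is contained in $X$. We can therefore fix a path $\gamma_{a,V}$ in $V$, from $a$ to a point outside $X$, along which $|\mu-\mu(a)|<\Theta^{-5g}$.

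Choose lifts $\tilde a\in Y$ of the points $a\in A$, and a bounded open box $U_0$ containing them, with $\overline{U_0}\subseteq U$. Let $\eta_0>0$ be smaller than all nonzero $|F_i(\tilde a)|$. For $0<\eta<\eta_0$, let $Y_a$ be the set of $x\in\overline{U_0}$ such that, for all $i$,
\[
|F_i(x)|\le\eta\ \text{ if }F_i(\tilde a)=0,\qquad\operatorname{sgn}(F_i(\tilde a))F_i(x)\ge\eta_0\ \text{ otherwise}.
\]
As $\eta\to0$, these compact sets decrease to a subset of $Y$. Fix $\eta$ so small that every $\gamma_{a,V}$ ends outside $\pi(Y_a)$. Let $G_0\in\cR_{4d+2n}$ be the product of the functions $(F_i^2-\eta^2)(F_i^2-\eta_0^2)$ and the linear equations of the faces of $U_0$. Then $G_0(\tilde a)\ne0$, and the component of $\{G_0\ne0\}$ containing $\tilde a$ lies in $Y_a$.

Fix an open ball $\Omega$ about $0\in\R^n$ so small that the following hold for all $v\in\Omega$ and all $a$ and $V$ as above.
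\begin{enumerate}
\item[(a)] The points $\tilde a$ and $\tilde a+v$ lie in the same component of $\{G_0\ne0\}$.
\item[(b)] The path $\gamma_{a,V}+\pi(v)$ ends outside $\pi(Y_a)$, and $|\mu-\mu(a)|<\Theta^{-5g}$ along it.
\end{enumerate}

We will apply Sections \ref{sec:bezout} and \ref{sec:approx} with $G=(G_0W)^2\in\cR_D$, for a nonzero $W\in\cR$ to be chosen. For $1\le s\le m$, define a datum $S_s$ of dimension $s-1$ by
\begin{gather*}
P=\big(Q_1(x'),\dots,Q_{m-s}(x'),\ \nabla_yG-\theta,\ G-\theta\cdot y-\delta\big),\\
\Delta=G,\qquad\Phi=\big(\Theta^{-g}\mu(x'),\ c_0x\big).
\end{gather*}
Here $c_0>0$ is a constant with $|c_0x|<1$ on $U_0$. The parameters are $\theta\in\R^{n-m}$, $\delta$ and the coefficients of the $Q_i\in\cV$. Put
\begin{gather*}
q=(e+1)^m+n,\qquad p=m(e+1)^m+3n,\qquad w=2me(25nr)^{m-1},\\
\Lambda=m(e+1)^m\big(2^{n+5}q^2r^{2m+1}M^2\big)^{m-1}.
\end{gather*}
By Lemma \ref{lem:weights}, the data $S_1,\dots,S_m$ have at most $\Lambda$ terminal systems in all. Each has weight at most $w$ and at most $p$ parameters.

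\begin{propn}\label{prop:step}
Let $\sigma\subseteq U_0$ be a region, let $v\in\Omega$, and let $V$ be a patch of dimension $s\ge1$. In $S_s$, take for the $Q_i$ the equations of $V+\pi(v)$. Suppose that every terminal system then has at most $\kappa$ nondegenerate zeros in $\sigma$, for all values of the other parameters. Then
\[
A'=\{a\in A\cap V:\tilde a+v\in\sigma\}
\]
is covered by at most $\Lambda\kappa$ children of $V$.
\end{propn}

\begin{proof}
Take $\delta_0>0$ with $G(\tilde a+v)>3\delta_0$ for all $a\in A'$. Choose a regular value $\theta$ of $\nabla_yG$ on the manifold $U\cap\pi^{-1}(V+\pi(v))$, so small that $|\theta\cdot y|<\delta_0$ on $\overline{U_0}$. Then choose a regular value $\delta\in(\delta_0,2\delta_0)$ of $G^*=G-\theta\cdot y$ on the submanifold where $\nabla_yG=\theta$.

For $a\in A'$, let $\sigma_a$ be the component of $\sigma$ containing $\tilde a+v$. By (a), $\sigma_a\subseteq Y_a$. Since $G$ vanishes on the boundary of $\sigma_a$, the set $C_a=\sigma_a\cap\{G^*\ge\delta\}$ is compact. The path $\gamma_{a,V}+\pi(v)$ starts in $\pi(C_a)$ and ends outside it. Take a point $b_a\in C_a$ above the last point of the path that lies in $\pi(C_a)$. On the fibre of $\sigma_a$ through $b_a$ we have $G^*\le\delta$, for otherwise the path would stay in $\pi(C_a)$ a little longer. Hence $G^*(b_a)=\delta$ and $\nabla_yG^*(b_a)=0$. So $P(b_a)=0$, and $dP(b_a)$ has full rank by the choice of $\theta$ and $\delta$.

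By (b), $|\mu(\pi(b_a))-\mu(a)|<\Theta^{-5g}$. In particular $|\Phi(b_a)|<1$, and Proposition \ref{prop:approx} applies to the points $b_a$. It follows that $\mu(A')$ lies within
\[
\Theta^{-5g}+2^m\Theta^gM^{-r}\le\Theta^{-4g}
\]
of a union of at most $\Lambda\kappa/(m(e+1)^m)$ subspaces of dimension at most $r^{s-1}$.

For each subspace, apply Lemma \ref{lem:siegel} with $I$ the index set of $V$. If the resulting polynomial vanishes at $a$, let $Q$ have least degree among its nonzero derivatives that vanish at $a$. Then $\partial Q/\partial x_j(a)\ne0$ for some $j\in I$, so $a$ lies on the child given by $(Q,j)$. For each subspace there are at most $m(e+1)^m$ such pairs.
\end{proof}

\subsection{Partitioning}

\begin{lemma}\label{lem:partition}
Let $A'\subseteq A$ with $\#A'\ge N_f(d)$. We can choose $W$, $D$ and disjoint regions $\sigma_1,\dots,\sigma_J\subseteq U_0$ such that $J\le N_f(d)$ and $N_f(D)\le L^{O(k)}J$, and such that for every $j$ there is $v\in\Omega$ with
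\[
\#\{a\in A':\tilde a+v\in\sigma_j\}\ge\#A'/J.
\]
\end{lemma}

\begin{proof}
Let $J=2^t$ satisfy $J\le N_f(d)<2J$. Then $t\le\log_2\#A\le L^{O(1)}$. Let $\nu$ be the distribution of $\tilde a+v$, for $a$ and $v$ independent and uniform in $A'$ and $\Omega$. It is absolutely continuous. Hence, for any Borel set $Z$, the function $F\mapsto\int_Z\operatorname{sgn}F\,d\nu$ is odd and continuous on $\cR_d\setminus\{0\}$. By the Borsuk--Ulam theorem, any family of fewer than $N_f(d)$ sets can be bisected simultaneously by one nonzero element of $\cR_d$.

We can thus choose $W_1,\dots,W_t\in\cR_d$ successively so that each of their $J$ strict sign patterns has measure $1/J$. Put $W=W_1\cdots W_t$ and $D=(12n+2t)d$. Let the $\sigma_j$ be the parts of $U_0\cap\{G\ne0\}$ on which these patterns hold. Lemma \ref{lem:growth} gives the bound on $N_f(D)$. The last assertion follows from $\nu(\sigma_j)=1/J$ by averaging over $v$.
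\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\#A\ge N_f(d)$, and we apply Lemma \ref{lem:partition} to $A$. Let $\kappa_j$ be the largest number of nondegenerate zeros in $\sigma_j$ of a terminal system of one of $S_1,\dots,S_m$, over all values of all the parameters. Applying Theorem \ref{thm:bezout} to each terminal system gives
\[
\sum_{j=1}^J\kappa_j\le\Lambda K(p,w)N_f(D).
\]
So $\kappa_j\le\Lambda K(p,w)L^{O(k)}$ for some $j$. Take the vector $v$ that Lemma \ref{lem:partition} gives for this $j$. Starting from $\R^m$ and applying Proposition \ref{prop:step} $m$ times, we cover $\{a\in A:\tilde a+v\in\sigma_j\}$ by at most $(\Lambda\kappa_j)^m$ patches of dimension zero. Hence
\begin{equation}\label{eq:final}
\#A\le N_f(d)\,e^m\big(\Lambda^2K(p,w)L^{O(k)}\big)^m.
\end{equation}

Now put $h=\log H$ and $\tau=\lceil h^{1/(2m^2)}\rceil$. With implied constants effective in $k$ and $g$, we have
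\[
\log(eqrwL)\ll\log(2h),\qquad\log M\ll h^{1-1/(2m^2)},\qquad p\ll\tau^{m(m-1)}\ll h^{(m-1)/(2m)}.
\]
Thus $\log\Lambda\ll h^{1-1/(2m^2)}$ and
\[
\log K(p,w)\ll h^{1-1/m}\log(2h)\ll h^{1-1/(2m^2)}.
\]
Substituting in \eqref{eq:final} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polylog}]
Take $\tau=\lceil7gm\log_2\lceil8H\rceil\rceil$, so that $M=2$. Then
\[
e,r\le L^{O(m)},\qquad q,w\le L^{O(m^2)},\qquad\Lambda\le L^{O(k^3)}.
\]
First let $W=1$, $D=12nd$, $v=0$ and $\sigma=U_0\cap\{G\ne0\}$. By Theorem \ref{thm:bezout} with no parameters, Proposition \ref{prop:step} applies with $\kappa=K(0,w)N_f(D)$. So for every patch $V$ of positive dimension, $A\cap V$ is covered by at most $L^{O(k^3)}N_f(d)$ children. This settles the case $m=1$. For $m\ge2$ we use this step $m-2$ times. It then suffices to show that
\begin{equation}\label{eq:surface}
\#(A\cap V)\le L^{O(k^3)}N_f(d)\quad\text{for every patch $V$ of dimension }2.
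\end{equation}

We may assume that $\#(A\cap V)\ge N_f(d)$, and we choose $W$, $D$ and the $\sigma_j$ afresh by applying Lemma \ref{lem:partition} to $A\cap V$. In $S_2$ and $S_1$, replace $Q_1,\dots,Q_{m-2}$ by the equations of $V+v'$, treating $v'\in\R^m$ as parameters. The terminal systems of $S_2$ now have at most $n+3$ parameters and weight at most $mew$. The only terminal system of $S_1$ consists of $n-1$ equations with these same bounds, together with $Q_{m-1}\in\cV$.

Let $\kappa_j$ be the largest number of nondegenerate zeros in $\sigma_j$ of any of these systems, over all parameter values and all $Q_{m-1}$. Theorem \ref{thm:bezout} and Corollary \ref{cor:linear} give $\sum_j\kappa_j\le L^{O(k^3)}N_f(D)$. So $\kappa_j\le L^{O(k^3)}$ for some $j$. Take the corresponding $v$, and apply Proposition \ref{prop:step} to $V$ and then to its children. We obtain $\#(A\cap V)\le Je^m(\Lambda\kappa_j)^2$, which gives \eqref{eq:surface}.
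\end{proof}

\section{Optimality, and sets defined from unrelated chains}\label{sec:last}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $N=N_f(d)$ and $N'=K(0,2)N$. Let $\phi\in\cR_d$, and consider an axis-parallel line on which $\phi$ is not identically zero. Apply Theorem \ref{thm:bezout}, with $G=1$, to the equations of the line and $\phi^2-\beta$, for small generic $\beta>0$. This shows that $\phi$ has at most $N'$ zeros on the line. By induction on the coordinates, no nonzero $\phi\in\cR_d$ vanishes on a product set in $U$ with more than $N'$ points in each factor.

Fix a cube in $U$ with rational vertices, and take in it an equally spaced grid with $N'+N$ points on each side. Its points have height at most $cN$. By the previous paragraph, we can successively choose grid points $a_1,\dots,a_N$ with distinct first coordinates whose evaluation functionals on $\cR_d$ are independent. Let $\phi_1,\dots,\phi_N$ be the dual basis, and put
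\[
F_j=\sum_{i=1}^N\phi_i^2\cdot(x_j-a_{i,j})\qquad(1\le j\le n).
\]
At each $a_i$ the map $F$ vanishes and its Jacobian matrix is the identity. The set $Y=\{F=0,\ \det dF\ne0\}$ has degree at most $7nd$, and it is finite by Theorem \ref{thm:bezout}. Take $X=\pi(Y)$. The inequality $N_f(7nd)\le(7n)^kN_f(d)$ is Lemma \ref{lem:growth}.
\end{proof}

For the chain $f_i=\exp(\alpha_ix_1)$, with the $\alpha_i$ linearly independent over $\Q$, we have $N_f(d)=\binom{d+k}{k}$. So for every choice of $m$, $n$ and $l$, no exponent $\gamma<k$ is valid in \eqref{eq:BJST} for all $\e$.

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The set of all points of $\Q^k$ of height at most $H$ has format $k$ and degree $O(kH^2)$, and it has $\gg_kH^{2k}$ points. So \eqref{eq:BJST} forces $2\gamma+\e\ge2k$. Conversely, if $H^2\le d$, the trivial bound is $\ll_kH^{2k}\le d^{k-\e/2}H^\e$. If $H^2>d$ and $0<\e'<\e$, Theorem \ref{thm:main} gives the bound $\ll_{k,\e'}d^kH^{\e'}\le d^{k-(\e-\e')/2}H^\e$.
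\end{proof}

\subsection{Unrelated chains}\label{sec:unrelated}

The definition in \cite{BJST} can also be read as allowing each $F_i$ its own chain of length at most $l$, with the format still equal to $k=n+l$. Under this reading $d^k$ is not the right order, since a product of $n$ one-variable examples has about $d^{n(l+1)}$ points. The method still gives a singly exponential bound.

\begin{propn}
Suppose that each $F_i$ has its own chain on $U$, of length at most $l$ and with $\deg P_{i,j}\le d$, and that $\sum d_i\le d$. Then $\#X^{tr}(g,H)\le(2kdg\log H)^{O(k^5)}$ for $H\ge3$.
\end{propn}

\begin{proof}
Take $\tau$ as in the proof of Theorem \ref{thm:polylog}, with $v=0$ and $\sigma=U_0$. Let $G$ be the product of the equations of the faces of $U_0$, and let $D=2nd$. Only the first two paragraphs of the proof of Proposition \ref{prop:step} need to be changed.

Each $Y_a$ is defined by inequalities $E\ge0$ that are strict at $\tilde a$. The functions $E$ come from a list of at most $4d+2n$ functions, including those that define $\overline{U_0}$. Replace each $E$ by $E^*=E-\theta_E\cdot y-\delta_E$, where $\theta_E$ and $\delta_E$ are small and generic, and $|\theta_E\cdot y|<\delta_E$ on $\overline{U_0}$. The inequalities $E^*\ge0$ define a compact set $C_a\subseteq Y_a\cap U_0$ containing $\tilde a$. As before, choose $b_a\in C_a$ above the last point of $\gamma_{a,V}$ in $\pi(C_a)$. The gradients $\nabla_yE^*$ of the constraints vanishing at $b_a$ are linearly dependent, since otherwise all the inequalities could be made strict in the same fibre. Choose a minimal dependent set, of size $j\le n-m+1$.

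By parametric transversality, the map formed by these $j$ functions and their $y$-gradients is transverse on $U\cap\pi^{-1}(V)$ to $\{0\}\times\{\text{matrices of rank }j-1\}$. Take the equations of $V$, these $j$ functions, and the $n-m-j+1$ minors bordering a nonzero minor of order $j-1$. They vanish at $b_a$ and have independent differentials there. With $\Delta$ and $\Phi$ as before, they form one of at most $(2kd)^{O(k)}$ data of dimension $s-1$.

Each of these data has weight $O(ne)$ and involves at most $n$ chains. Their concatenation has format at most $k^2$. Theorem \ref{thm:bezout}, Proposition \ref{prop:approx} and Lemma \ref{lem:siegel} now cover $A\cap V$ by at most $(dL)^{O(k^4)}$ children. Iterating $m$ times gives the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bick} T.~Bickerton, J.~Harrison, O.~Hornakova, D.~Le-Mar, A.~Natarajan and N.~Potter, \emph{Parameterwise sharpness of Khovanskii's B\'ezout-type bound for Pfaffian functions}, arXiv:2606.24373.

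\bibitem{BCN} G.~Binyamini, O.~Carmon and D.~Novikov, \emph{Logarithmic--exponential preparation in sharply o-minimal structures}, arXiv:2609.20668.

\bibitem{BJST} G.~Binyamini, G.~O. Jones, H.~Schmidt and M.~E.~M. Thomas, \emph{An effective Pila--Wilkie theorem for sets definable using Pfaffian functions, with some diophantine applications}, arXiv:2301.09883.

\bibitem{BNZ} G.~Binyamini, D.~Novikov and B.~Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024), 795--821.

\bibitem{BV} G.~Binyamini and N.~Vorobjov, \emph{Effective cylindrical cell decompositions for restricted sub-Pfaffian sets}, Int. Math. Res. Not. (2022), no.~5, 3493--3510.

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Carmon} O.~Carmon, \emph{Analytically generated sharply o-minimal structures}, arXiv:2604.06144.

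\bibitem{Chardin} M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France \textbf{117} (1989), 305--318.

\bibitem{CP} M.~Chardin and P.~Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

\bibitem{GV} A.~Gabrielov and N.~Vorobjov, \emph{Complexity of computations with Pfaffian and Noetherian functions}, Normal Forms, Bifurcations and Finiteness Problems in Differential Equations, Kluwer, 2004, 211--250.

\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{GK} L.~Guth and N.~H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. (2) \textbf{181} (2015), 155--190.

\bibitem{Hab} P.~Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675.

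\bibitem{JT} G.~O. Jones and M.~E.~M. Thomas, \emph{Effective Pila--Wilkie bounds for unrestricted Pfaffian surfaces}, Math. Ann. \textbf{381} (2021), 729--767.

\bibitem{Kh} A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr., vol.~88, Amer. Math. Soc., 1991.

\bibitem{LNV} M.~Lotz, A.~Natarajan and N.~Vorobjov, \emph{Partitioning theorems for sets of semi-Pfaffian sets, with applications}, arXiv:2412.02961.

\bibitem{Pila} J.~Pila, \emph{The density of rational points on a Pfaff curve}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{16} (2007), 635--645.

\bibitem{PW} J.~Pila and A.~J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{Polya} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. \textbf{24} (1922), 312--324.

\bibitem{ST} A.~H. Stone and J.~W. Tukey, \emph{Generalized ``sandwich'' theorems}, Duke Math. J. \textbf{9} (1942), 356--359.

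\bibitem{VP} M.~Voorhoeve and A.~J. van der Poorten, \emph{Wronskian determinants and the zeros of certain functions}, Indag. Math. \textbf{37} (1975), 417--424.

\bibitem{Walsh} M.~N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. \textbf{222} (2020), 469--512.

\bibitem{Wilkie} A.~J. Wilkie, \emph{Rational points on definable sets}, O-Minimality and Diophantine Geometry, London Math. Soc. Lecture Note Ser., vol.~421, Cambridge Univ. Press, 2015, 41--65.

\bibitem{Yomdin} Y.~Yomdin, \emph{$C^k$-resolution of semialgebraic mappings}, Israel J. Math. \textbf{57} (1987), 301--317.

\end{thebibliography}

\end{document}
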